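\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{keylemma}{Key lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A short proof of Ikehata's reconstruction formulae\\
for a polygonal inclusion from one measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a convex polygonal inclusion of unknown constant conductivity in a
plane domain $\Omega$, with $\diam D<\dist(D,\partial\Omega)$. Ikehata gave two
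formulae which recover the support function of $D$ from the Cauchy data of an
arbitrary non-constant potential. We give a short, self-contained proof. At a
vertex of angle $\alpha$, the part of the potential which is homogeneous of
degree $\mu$ contributes a non-zero multiple of $\tau^{-\mu}\sin\mu\alpha$ to
the indicator function. If all these sines vanish, the expansion at the vertex
is an ordinary Fourier series on an arc which misses $D$, and this forces the
potential to be constant. Neither the transmission matrices nor the
characteristic equation for the exponents is needed.

\medskip\noindent
AMS: 35R30, 35R05

\medskip\noindent
Key words: Inverse conductivity problem, Enclosure method, Corner singularity,
Support function
\end{abstract}

\section{Introduction}

This paper revisits a theorem of Ikehata \cite{Ik} on a problem which goes back
to Friedman--Isakov \cite{FI}. Let $\Omega\subset\R^2$ be a bounded Lipschitz
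domain, let $D$ be a domain with $\overline D\subset\Omega$, and put
$\gamma=1+(k-1)\chi_D$, where $k>0$ and $k\ne1$. A measurement consists of the
Cauchy data on $\partial\Omega$ of one weak solution $u\in H^1(\Omega)$ of
\begin{equation}\label{eq}
\nabla\cdot\gamma\nabla u=0\quad\text{in }\Omega .
\end{equation}
As in \cite{Ik}, $u$ is real-valued; Remark \ref{complex} covers complex
solutions.

For known $k$, Friedman--Isakov showed that every non-constant $u$ identifies
$D$ among the convex polygons with
\begin{equation}\label{size}
\diam D<\dist(D,\partial\Omega).
\end{equation}
Later uniqueness theorems exchange \eqref{size} for a suitable choice of the
current. This was done by Barcel\'o--Fabes--Seo \cite{BFS}, by
Alessandrini--Isakov \cite{AI} for unknown $k$, and by Seo \cite{S}, with two
currents, for non-convex polygons. Recently Harrach \cite{H} proved that one
generic current identifies every piecewise polynomial conductivity. Liu--Tsou
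\cite{LT} obtained a stability estimate under a non-degeneracy condition on
$\nabla u$ at the vertices.

Ikehata's theorem is of a different kind: it computes $D$, from any non-constant
$u$ and without knowledge of $k$. It extends his result on cavities \cite{Ik2}
and is a basic instance of the enclosure method, surveyed in \cite{Ik3}.

To state it, let $h_D(\omega)=\sup_{x\in D}x\cdot\omega$, $\omega\in S^1$, be the
support function of $D$. A direction $\omega$ is \emph{regular} if the line
$x\cdot\omega=h_D(\omega)$ contains exactly one point of $\partial D$. For a
polygon this excludes finitely many directions. The current on $\partial\Omega$
is the element of $H^{-1/2}(\partial\Omega)$ given by the bilinear pairing
\begin{equation}\label{current}
\Big\langle\frac{\partial u}{\partial\nu},\Psi|_{\partial\Omega}\Big\rangle
=\int_\Omega\gamma\nabla u\cdot\nabla\Psi\,dx,\qquad \Psi\in H^1(\Omega).
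\end{equation}
Let $\omega^\perp$ be the unit vector orthogonal to $\omega$ with
$\det(\omega\ \omega^\perp)<0$. The data are tested against Calder\'on's harmonic
exponentials \cite{C},
\[
v(x)=e^{\tau x\cdot(\omega+i\omega^\perp)},\qquad\tau>0 .
\]

\begin{definition}[Indicator function, \cite{Ik}]
For $\tau>0$ and $t\in\R$ put
\[
I_\omega(\tau,t)=e^{-\tau t}\Big\{
\Big\langle\frac{\partial u}{\partial\nu},v|_{\partial\Omega}\Big\rangle-
\Big\langle\frac{\partial v}{\partial\nu},u|_{\partial\Omega}\Big\rangle\Big\}.
\]
\end{definition}

\begin{theorem}[Ikehata \cite{Ik}]\label{main}
Let $D$ be a convex polygon with \eqref{size}, let $u$ be a non-constant
solution of \eqref{eq}, and let $\omega$ be regular. Then
\begin{gather}
\{t\in\R\mid\lim_{\tau\to\infty}I_\omega(\tau,t)=0\}=[h_D(\omega),\infty),
\label{f1}\\
\lim_{\tau\to\infty}\frac{\log|I_\omega(\tau,t)|}{\tau}=h_D(\omega)-t
\qquad\text{for all }t\in\R.\label{f2}
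\end{gather}
\end{theorem}

Since $I_\omega(\tau,t)=e^{\tau(h_D(\omega)-t)}I_\omega(\tau,h_D(\omega))$, both
\eqref{f1} and \eqref{f2} follow at once from the next statement. It is also due
to Ikehata, and it is what we prove.

\begin{keylemma}
Under the hypotheses of Theorem \ref{main} there are $m>0$ and $L>0$ such that
$\tau^{m}|I_\omega(\tau,h_D(\omega))|\to L$ as $\tau\to\infty$.
\end{keylemma}

The only earlier proof known to us is that of \cite{Ik}, and we keep its plan:
expand $u$ at the vertex selected by $\omega$, and show that some term of the
expansion is seen by $I_\omega$. In \cite{Ik} each term is integrated along the
two edges. The vanishing of the resulting coefficient is then analysed by means
of two transmission matrices, two determinant computations and the
transcendental equation for the exponents. The proof ends with a divisibility
argument and an appeal to the extension argument of \cite{FI}. The following
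three observations replace these steps.

\begin{enumerate}
\item If one integrates over the sector, only the antiholomorphic half of each
term contributes. The coefficient then appears already factorized, as a non-zero
multiple of $\sin\mu\alpha$, where $\mu$ is the exponent and $\alpha$ the interior
angle (Proposition \ref{asym}).
\item If $\sin\mu\alpha=0$, crossing the sector multiplies the potential and the
flux by one and the same sign, whatever $k$ is. Hence $\mu$ is an integer, just
as when there is no inclusion (Lemma \ref{integer}).
\item If this happens for every exponent, the coefficients of the exterior
expansion are Fourier coefficients of $u$ on an arc of angle at most $\pi$. This
arc can be dilated without meeting $D$, so the expansion converges on a disc
containing $\overline D$ (Lemma \ref{constant}).
\end{enumerate}

The idea of combining a rotational symmetry with \eqref{size}, which underlies
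the third step, belongs to Friedman--Isakov. Integrating a homogeneous function
against a complex exponential over a sector is familiar from inverse source
problems \cite{Ik1} and corner scattering \cite{BPS}. The expansion at a vertex
is classical \cite{K,BFI,P}. We need only an $L^2$ version of it, which we prove.
Thus the argument below relies on textbook facts alone.

\section{Preliminaries}

\subsection{Notation}

Fix a regular $\omega$. The line $x\cdot\omega=h_D(\omega)$ touches $\overline D$
at a single vertex $x_0$. We identify $\R^2$ isometrically with $\mathbb C$ by
\[
z=re^{i\theta}=(x_0-x)\cdot(\omega+i\omega^\perp),
\]
and write $B_\rho=\{|z|<\rho\}$. Then $\re z>0$ on $\overline D\setminus\{0\}$.
Hence there are $\eta>0$ and a sector
\[
S=\{re^{i\theta}\mid r>0,\ p<\theta<q\},\qquad -\pi/2<p<q<\pi/2,
\]
such that $D\subset S$, $D\cap B_{2\eta}=S\cap B_{2\eta}$ and
$B_{2\eta}\subset\Omega$. The interior angle is $\alpha=q-p\in(0,\pi)$.

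In $B_{2\eta}$ the conductivity depends only on $\theta\in\T=\R/2\pi\mathbb Z$. We
give $L^2(\T)$ the inner product $(f,g)=\int_\T\gamma fg\,d\theta$, with norm
$\|\cdot\|$.

\subsection{Expansion of $u$ at the vertex}

Since $H^1(\T)$ is compactly embedded in $L^2(\T)$, the spectral theorem provides
a real orthonormal basis $\psi_0,\psi_1,\dots\in H^1(\T)$ of $L^2(\T)$, with
$\psi_0$ constant, and numbers $0=\lambda_0<\lambda_1\le\lambda_2\le\dots\to\infty$
such that
\begin{equation}\label{spectral}
(\psi_j',f')=\lambda_j^2(\psi_j,f),\qquad
\|f'\|^2=\sum_j\lambda_j^2(\psi_j,f)^2\qquad\text{for }f\in H^1(\T).
\end{equation}

\begin{proposition}\label{expansion}
There are a constant $u_0$, a set $M\subset(0,\infty)$ with finitely many points
in each bounded interval, and non-zero real solutions $\phi_\mu\in H^1(\T)$ of
$(\gamma\phi_\mu')'+\mu^2\gamma\phi_\mu=0$, $\mu\in M$, such that
\begin{equation}\label{series}
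u(re^{i\theta})=u_0+\sum_{\mu\in M}r^\mu\phi_\mu(\theta)
\quad\text{in }L^2(\T),\ \text{for a.e. }r<\eta .
\end{equation}
For each $m>0$ there are $m'>m$ and $C$ such that
$w=u-u_0-\sum_{\mu\le m}r^\mu\phi_\mu$ satisfies
\begin{equation}\label{tail}
\int_\T|\nabla w(re^{i\theta})|\,d\theta\le Cr^{m'-1}\quad\text{for a.e. }r<\eta .
\end{equation}
\end{proposition}

\begin{proof}
Let $y_j(r)=(u(re^{i\,\cdot}),\psi_j)$, $0<r<2\eta$. Testing \eqref{eq} with
$\chi(r)\psi_j(\theta)$, $\chi\in C_0^\infty(0,2\eta)$, and using \eqref{spectral},
we get $r(ry_j')'=\lambda_j^2y_j$. Since $u\in H^1$, we have
$\int_0^{2\eta}|y_j'|^2r\,dr<\infty$. This excludes the solutions
$r^{-\lambda_j}$ for $j\ge1$ and $\log r$ for $j=0$, so $y_j=a_jr^{\lambda_j}$.
Collecting the non-zero terms with equal exponents gives \eqref{series}.

By Parseval's identity and \eqref{spectral}, for a.e.\ $r<2\eta$,
\[
\int_\T\gamma|\nabla w|^2d\theta
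=\|\partial_rw\|^2+r^{-2}\|\partial_\theta w\|^2
=2\sum_{\lambda_j>m}\lambda_j^2a_j^2\,r^{2\lambda_j-2}.
\]
The sum is finite for some $r>\eta$. For $r<\eta$ it is therefore
$O(r^{2m'-2})$, where $m'$ is the least $\lambda_j$ exceeding $m$. The
Cauchy--Schwarz inequality gives \eqref{tail}.
\end{proof}

The equation for $\phi_\mu$ says that $\phi_\mu$ and $\gamma\phi_\mu'$ are
continuous on $\T$ and that
\begin{equation}\label{mode}
\phi_\mu(\theta)=
\begin{cases}
\re(b_\mu e^{i\mu\theta}),& p\le\theta\le q,\\
\re(c_\mu e^{i\mu\theta}),& q\le\theta\le p+2\pi,
\end{cases}
\end{equation}
for some $b_\mu,c_\mu\in\mathbb C$. Both constants are non-zero. Indeed, if
$\phi_\mu$ vanished on one arc, it would have zero initial data on the other and
so would vanish identically.

\section{Asymptotics of the indicator function}

\begin{proposition}\label{asym}
For each $m>0$, as $\tau\to\infty$,
\[
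I_\omega(\tau,h_D(\omega))=(1-k)e^{i\tau x_0\cdot\omega^\perp}
\sum_{\mu\in M,\ \mu\le m}
\Gamma(1+\mu)\,\overline{b_\mu}\,e^{-i\mu(p+q)}\,\frac{\sin\mu\alpha}{\tau^{\mu}}
+o(\tau^{-m}).
\]
\end{proposition}

\begin{proof}
As $v$ is harmonic,
$\langle\partial v/\partial\nu,u|_{\partial\Omega}\rangle
=\int_\Omega\nabla u\cdot\nabla v\,dx$. Together with \eqref{current} this gives
\begin{equation}\label{volume}
I_\omega(\tau,h_D(\omega))=(k-1)e^{i\tau x_0\cdot\omega^\perp}
\int_D\nabla u\cdot\nabla e^{-\tau z}\,dx .
\end{equation}
On $S$ we have $|\nabla e^{-\tau z}|\le\sqrt2\,\tau e^{-\delta\tau r}$ with
$\delta=\min(\cos p,\cos q)>0$. Hence $D$ may be replaced by $S\cap B_\eta$ with
an exponentially small error. There we write
$u=u_0+\sum_{\mu\le m}r^\mu\phi_\mu+w$. By \eqref{tail} the contribution of $w$ is
bounded by a constant times
\[
\tau\int_0^\infty r^{m'}e^{-\delta\tau r}dr=O(\tau^{-m'})=o(\tau^{-m}).
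\]

Each of the finitely many terms $r^\mu\phi_\mu$ may be integrated over all of
$S$, again with an exponentially small error. On $S$ it equals
$\re(b_\mu z^\mu)$. Using $\nabla z\cdot\nabla z=0$,
$\nabla\bar z\cdot\nabla z=2$ and Euler's integral
$\int_0^\infty r^\mu e^{-\zeta r}dr=\Gamma(1+\mu)\zeta^{-1-\mu}$, $\re\zeta>0$,
with $\zeta=\tau e^{i\theta}$, we find
\begin{align*}
\int_S\nabla\re(b_\mu z^\mu)\cdot\nabla e^{-\tau z}\,dx
&=-\tau\mu\,\overline{b_\mu}\int_S\bar z^{\,\mu-1}e^{-\tau z}\,dx\\
&=-\Gamma(1+\mu)\,\overline{b_\mu}\,\tau^{-\mu}\int_p^q\mu e^{-2i\mu\theta}\,d\theta .
\end{align*}
The last integral is $e^{-i\mu(p+q)}\sin\mu\alpha$.
\end{proof}

\section{Proof of the key lemma}

Since $b_\mu\ne0$, it only remains to find $\mu\in M$ with $\sin\mu\alpha\ne0$.

\begin{lemma}\label{integer}
If $\mu\in M$ and $\sin\mu\alpha=0$, then $\mu$ is an integer.
\end{lemma}

\begin{proof}
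The function $\Phi=\phi_\mu-i\gamma\phi_\mu'/\mu$ is continuous and
$2\pi$-periodic. Since $e^{i\mu\alpha}=\pm1$ is real, the first line of
\eqref{mode} gives $\Phi(q)=e^{i\mu\alpha}\Phi(p)$. The second line gives
$\Phi=c_\mu e^{i\mu\theta}\ne0$ on $[q,p+2\pi]$. Therefore
\[
0\ne\Phi(p)=\Phi(p+2\pi)=e^{i\mu(2\pi-\alpha)}\Phi(q)=e^{2\pi i\mu}\Phi(p).
\qedhere
\]
\end{proof}

The next lemma is the only place where \eqref{size} is used.

\begin{lemma}\label{constant}
If $\sin\mu\alpha=0$ for every $\mu\in M$, in particular if $M$ is empty, then $u$
is constant.
\end{lemma}

\begin{proof}
Put $R=\dist(D,\partial\Omega)$. By \eqref{size},
$\overline D\subset B_R\subset\Omega$.

\medskip\noindent
\emph{Step 1: $\sum_{\mu\in M}c_\mu z^\mu$ is a power series which converges in
$B_R$.}

The exponents are integers by Lemma \ref{integer}. Let
\[
T=\min(2\alpha,\,2\pi-2\alpha)\in(0,\pi],\qquad J=[\pi/2,\ \pi/2+T]\subset(q,\,p+2\pi).
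\]
For $\mu\in M$ we have $e^{2i\mu\alpha}=e^{2\pi i\mu}=1$, and so $e^{i\mu T}=1$.
Thus the functions $1$ and $e^{\pm i\mu\theta}$, $\mu\in M$, are mutually
orthogonal on $J$. By \eqref{series} and \eqref{mode},
\begin{equation}\label{fourier}
c_\mu r^\mu=\frac2T\int_Ju(re^{i\theta})e^{-i\mu\theta}\,d\theta
\end{equation}
for a.e.\ $r<\eta$. For every $r\in(0,R)$ the compact arc
$\{re^{i\theta}\mid\theta\in J\}$ lies in $\Omega\setminus\overline D$, where $u$ is
harmonic. Both sides of \eqref{fourier} are therefore real analytic in
$r\in(0,R)$, and they agree on the whole interval. In particular
$|c_\mu|r^\mu\le2\max_{\theta\in J}|u(re^{i\theta})|$ for all $\mu\in M$ and
$0<r<R$, which proves the convergence.

\medskip\noindent
\emph{Step 2: $u$ is constant.}

The function $U=u_0+\re\sum_{\mu\in M}c_\mu z^\mu$ is harmonic in $B_R$. It equals
$u$ in $B_\eta\setminus\overline S$ near $0$, by \eqref{series} and \eqref{mode},
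and hence in the connected set $B_R\setminus\overline D$. So $(u-U)|_D$ is a
harmonic function in $H_0^1(D)$, and it vanishes. Thus $u=U$ in $B_R$, and $u$ is
harmonic in all of $\Omega$.

Take $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $D$. Testing both \eqref{eq}
and $\Delta u=0$ with $\chi u$ and subtracting, we obtain
$(k-1)\int_D|\nabla u|^2dx=0$. The harmonic function $u$ is then constant on $D$,
and so on $\Omega$.
\end{proof}

We can now finish. As $u$ is not constant, Lemma \ref{constant} shows that there
is a least $m\in M$ with $\sin m\alpha\neq0$. For this $m$ the sum in
Proposition \ref{asym} has exactly one non-zero term, and
\[
\lim_{\tau\to\infty}\tau^m|I_\omega(\tau,h_D(\omega))|
=|1-k|\,\Gamma(1+m)\,|b_m\sin m\alpha|>0 .
\]
This proves the key lemma, and with it Theorem \ref{main}. \qed

\begin{remark}\label{complex}
The conclusion also holds for complex-valued $u$. Apply
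Proposition \ref{expansion} to $\re u$ and $\im u$ and combine the two
expansions. By Lemma \ref{constant} some exponent satisfies
$\sin\mu\alpha\ne0$. Now
$\phi_\mu=\frac12(b_\mu e^{i\mu\theta}+b_\mu^*e^{-i\mu\theta})$ on $[p,q]$, and
Proposition \ref{asym} holds with $b_\mu^*$ in place of $\overline{b_\mu}$. So it
suffices to check that $b_\mu^*=0$ implies $\sin\mu\alpha=0$. If $b_\mu^*=0$, then
$b_\mu\ne0$. The continuous periodic functions
$\phi_\mu\mp i\gamma\phi_\mu'/\mu$ equal $\frac12(1\pm k)b_\mu e^{i\mu\theta}\neq0$
on $[p,q]$ and are multiples of $e^{\pm i\mu\theta}$ on $[q,p+2\pi]$. Hence
$e^{i\mu\alpha}e^{\pm i\mu(2\pi-\alpha)}=1$ for both signs, and the product of
these two identities is $e^{2i\mu\alpha}=1$.
\end{remark}

\end{document}
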